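\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\Z{\mathbb{Z}}
\def\ld{\mathrm{ld}}

\begin{document}

\title{The Differential Jung Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all automorphisms of the ring $\cF\{x,y\}$ of differential polynomials in two indeterminates over a differential field $\cF$ of characteristic $0$. When there is a single derivation, we prove that every automorphism is tame. This decides the case left open by the work of Duisengalieva, Naurazbekova and Umirbaev, who found wild automorphisms for two or more derivations. For any number of derivations, we show that every automorphism factors uniquely into shears and an affine map, and that it has the same degree as its inverse. We also obtain a differential version of Rentschler's theorem, and the tameness of all automorphisms of the free Novikov algebra of rank two.
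\end{abstract}

\section{Introduction}

In 1942, H.W.E. Jung \cite{Jung} proved that the automorphism group of the polynomial ring $k[x,y]$ in characteristic $0$ is generated by the \emph{elementary} automorphisms
\begin{equation}\label{elementary}
(\lambda x+P(y),\,y)\qquad\hbox{and}\qquad (x,\,\lambda y+P(x)),\qquad \lambda\ne0 .
\end{equation}
Products of elementary automorphisms are called \emph{tame}, and all other automorphisms \emph{wild}. W. van der Kulk \cite{vdK} removed the restriction on the characteristic. Similar theorems are known for free associative algebras \cite{Cz,ML} and free Poisson algebras \cite{MLTU} on two generators. With three variables there are wild automorphisms \cite{SU}.

In 1950, among the problems closing his book \cite{Ritt}, J.F. Ritt asked for the structure of the invertible rational differential transformations of two unknowns. F. Ollivier \cite{Ollivier} showed that the direct analogue of Noether's theorem on the Cremona group is false. The polynomial version of the question concerns the ring $\cF\{x,y\}$ over a differential field $\cF$ with $m$ commuting derivations, where $P$ in (\ref{elementary}) is now a differential polynomial. B. Duisengalieva, A. Naurazbekova and U. Umirbaev \cite{DNU} described the tame subgroup as an amalgamated product and exhibited a wild automorphism for $m\ge2$. This leaves the ordinary case: \textit{if $m=1$, is every automorphism of $\cF\{x,y\}$ tame?} To our knowledge this question has remained open, and generators of the full group were not known for any $m\ge1$.

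\bigskip

We answer the question and describe the group for every $m$. Let $\cD$ be the ring of linear differential operators over $\cF$, and let $M=\cD x\oplus\cD y$ be the module of linear forms. A \emph{line} is a submodule $W\subset M$ such that $M/W$ is torsion-free of rank one. A \emph{shear along $W$} is an automorphism given on $M$ by $v\mapsto v+Q(v)$, where $Q$ is $\cD$-linear, vanishes on $W$, and takes as values polynomials in the elements of $W$ with no terms of degree less than two. The degree of an automorphism $(f,g)$ is the larger of the total degrees of $f$ and $g$. Automorphisms of degree one, of any order, are called \emph{affine}. Our main result is the following (see Propositions \ref{existence}, \ref{degree} and \ref{tame}):

\begin{theorem}\label{main}
Let $\cF$ be a differential field of characteristic $0$ with $m\ge1$ commuting derivations, and let $\varphi$ be a differential $\cF$-automorphism of $\cF\{x,y\}$.
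\begin{enumerate}
\item[(i)] If $m=1$, then $\varphi$ is tame.
\item[(ii)] For every $m$, there is a unique factorization $\varphi=\tau_1\cdots\tau_k\,\alpha$, with $k\ge0$, in which $\alpha$ is affine, each $\tau_i\ne\mathrm{id}$ is a shear along a line $W_i$, and $W_i\ne W_{i+1}$. Moreover,
\[\deg\varphi=\deg\varphi^{-1}=\deg\tau_1\cdots\deg\tau_k .\]
\end{enumerate}
\end{theorem}

The proof starts from the argument by which L. D'Alfonso, G. Jeronimo and P. Solern\'o bound the order of a L\"uroth generator \cite[Proposition 5]{DJS}. They differentiate a relation with respect to the highest derivative in it, and use that all derivatives of a function have the same separant. We apply this to a minimal relation between two polynomials and read the result as a divisibility between their separants. This gives a substitute for L\"uroth's theorem at the level of degrees (Proposition \ref{luroth}). It holds also for several derivations, where L\"uroth's theorem itself fails.

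\bigskip

The plan of deducing Jung's theorem from a study of additive group actions and their leading forms is due to R. Rentschler \cite{Rentschler}. Lemmas \ref{slice} and \ref{graded} below adapt standard tools of that theory (see \cite{DHML,Freudenburg}), and the degree computation in Section \ref{sec:degree} follows the usual one for amalgamated products (compare \cite{DNU}). The classical argument does not carry over directly, because it factors a weighted homogeneous polynomial in two variables into monomials and binomials. Differential forms such as $xy'-x'y$ have no such factorization, and Section \ref{sec:homogeneous} replaces this step.

\bigskip

Section \ref{sec:preliminaries} fixes the notation and collects what we need about separants and additive actions. In Section \ref{sec:homogeneous} we find the invariants of homogeneous actions. In Section \ref{sec:reduction} we use them to lower the degree of an invariant of an arbitrary action, and we deduce Theorem \ref{main} and its consequences. Section \ref{sec:examples} contains two examples.

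\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation, lines and shears}\label{sec:notation}

Throughout, $\cF$ is a field of characteristic $0$ with commuting derivations $\delta_1,\dots,\delta_m$, and $\Theta$ is the free commutative monoid on these symbols. We write $\cR=\cF\{x,y\}$ for the polynomial ring in the variables $\theta x,\theta y$, $\theta\in\Theta$. Automorphisms fix $\cF$ and commute with the derivations, and $(f,g)$ denotes the map $x\mapsto f$, $y\mapsto g$. Products of automorphisms are compositions of ring maps. For differential algebraic dependence and differential transcendence degree we refer to \cite[Ch.~II]{Kolchin}.

The ring $\cD=\bigoplus_\theta\cF\theta$ is a left and right Noetherian domain. It therefore has a skew field of fractions, and its left modules have a rank. Let $U$ be a finitely generated torsion-free $\cD$-module of rank one. We use two standard facts:
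\begin{itemize}
\item Any two nonzero $v,v'\in U$ satisfy $\Lambda v=\Lambda'v'$ for some nonzero $\Lambda,\Lambda'\in\cD$.
\item $U$ is isomorphic to a left ideal of $\cD$. (Embed it in the skew field of fractions and clear denominators on the right.)
\end{itemize}

A subring $\cB$ of a domain is \emph{factorially closed} if $fg\in\cB\setminus\{0\}$ implies $f,g\in\cB$. For a submodule $N\subset M=\cD x\oplus\cD y$, let $\cF[N]$ be the subalgebra of $\cR$ that it generates. This is a differential subalgebra. It is the polynomial ring on any $\cF$-basis of $N$, and it is factorially closed in $\cR$, since that basis extends to a basis of $M$.

If $N$ has rank two, a \emph{line of $N$} is a submodule $W$ with $N/W$ torsion-free of rank one. Each nonzero $v\in N$ lies in exactly one line, the preimage of the torsion submodule of $N/\cD v$.

Let $W$ be a line of $M$ and let $Q:M\to\cF[W]$ be a $\cD$-linear map vanishing on $W$. Then $v\mapsto v+Q(v)$ extends to a differential endomorphism $\tau_Q$ of $\cR$ fixing $\cF[W]$, and $\tau_Q\tau_{Q'}=\tau_{Q+Q'}$. In particular, the shears along $W$ form an abelian group of automorphisms.

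\subsection{Leaders and separants}

Let $C\supset\mathbb Q$ be a differential domain, and consider $C\{x\}$ or $C\{x,y\}$. Order $\Theta$ lexicographically, order the derivatives of each indeterminate accordingly, and place those of $y$ below those of $x$. For $h\notin C$, the \emph{leader} $\ld(h)$ is the greatest derivative occurring in $h$, and the \emph{separant} is $S_h=\partial h/\partial\,\ld(h)\ne0$. By the Leibniz rule,
\begin{equation}\label{leader}
\ld(\theta h)=\theta\,\ld(h)\quad\hbox{and}\quad S_{\theta h}=S_h\qquad(\theta\in\Theta).
\end{equation}

Let $h_1,\dots,h_k\notin C$ and $G\in C\{T_1,\dots,T_k\}\setminus C$. Let $v$ be the greatest of the derivatives $\theta\,\ld(h_i)$ such that $\theta T_i$ occurs in $G$. No derivative above $v$ occurs in $G(h_1,\dots,h_k)$, and the chain rule gives
\begin{equation}\label{chain}
\frac{\partial\, G(h_1,\dots,h_k)}{\partial v}
=\sum_{(i,\theta):\ \theta\,\ld(h_i)=v}\frac{\partial G}{\partial(\theta T_i)}(h_1,\dots,h_k)\;S_{h_i}.
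\end{equation}
The sum has at most one term for each $i$. For $k=m=1$ this is the identity used in \cite[Proposition 5]{DJS}.

\begin{lemma}\label{onevariable}
Let $h\notin C$.
\begin{enumerate}
\item[(a)] The element $h$ is differentially transcendental over $C$. If $G\in C\{T\}$ has leader $\theta T$, then $G(h)$ has leader $\theta\,\ld(h)$.
\item[(b)] If $C\{h\}=C\{x\}$, then $h=\lambda x+\mu$ with $\mu\in C$ and $\lambda$ a unit of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\theta h$ have distinct leaders, so they are algebraically independent. In particular $S_G(h)\ne0$, and (\ref{chain}) gives (a). For (b), write $x=G(h)$. By (a), both $G$ and $h$ have order zero. Comparing degrees and leading coefficients finishes the proof.
\end{proof}

It follows that the forms of a given positive degree in $\cR$ make up a torsion-free $\cD$-module. Also, if $N\subset M$ has rank two, then $\cF[N]$ has differential transcendence degree two, because $N$ contains nonzero elements of both $\cD x$ and $\cD y$.

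\begin{lemma}\label{poles}
Let $r\in\mathrm{Frac}(\cR)$ and $0\ne\Lambda\in\cD$. If $\Lambda r\in\cR$, then $r\in\cR$.
\end{lemma}

\begin{proof}
Otherwise $r=p/\pi^j$, where $\pi\in\cR$ is irreducible, $j\ge1$, and $p$ is a unit of the local ring $\cR_{(\pi)}$. Let $k$ be the order of $\Lambda$ and $\chi$ its principal symbol, which is a nonzero form of degree $k$ in $m$ variables over $\cF$. In $\cR_{(\pi)}$ we have
\[\pi^{j+k}\Lambda r\equiv(-1)^k\,j(j+1)\cdots(j+k-1)\;p\;\chi(\delta_1\pi,\dots,\delta_m\pi)\pmod{\pi}.\]
The ring $\cR/(\pi)$ is a polynomial ring in the derivatives above $\ld(\pi)$, over a domain in which $S_\pi\ne0$. By (\ref{leader}), the classes of the $\delta_i\pi$ have the distinct highest variables $\delta_i\,\ld(\pi)$, so they are algebraically independent over $\cF$. Hence the right-hand side is nonzero modulo $\pi$, and $\Lambda r\notin\cR$.
\end{proof}

\subsection{Additive actions and their invariants}

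In this subsection $\cA=\cF[N]$, with $N\subset M$ a submodule of rank two, and $s,t$ are new differential indeterminates.

\begin{definition}
An \emph{action} on $\cA$ is a homomorphism of differential $\cF$-algebras $\sigma=\sigma_s:\cA\to\cA\{s\}$, different from the inclusion, such that $\sigma_0=\mathrm{id}$ and $\sigma_t(\sigma_s(r))=\sigma_{s+t}(r)$ for all $r$. Here $\sigma_t$ is applied to the coefficients of $\sigma_s(r)$. The \emph{ring of invariants} is $\cB=\{r\in\cA:\sigma(r)=r\}$.
\end{definition}

Fix an action, let $\cL=\mathrm{Frac}(\cB)$, and let $\cL\cA$ be the localization of $\cA$ at $\cB\setminus\{0\}$. Write $\nu(r)$ for the total degree of $\sigma(r)$ in the variables $\theta s$. Since $\nu(rr')=\nu(r)+\nu(r')$, the differential subalgebra $\cB$ is factorially closed in $\cA$, and hence in $\cR$.

Let $P(s)=\sigma(r)$, and let $\partial$ be an iterated partial derivative in the variables $\theta s$. Applying $\partial$ to $\sigma_t(P(s))=P(s+t)$ and setting $s=0$, we get
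\begin{equation}\label{partial}
\sigma\big((\partial P)(0)\big)=\partial P .
\end{equation}
Taking $\partial$ of order $\nu(r)$ shows that \emph{the part of $\sigma(r)$ of top degree in the $\theta s$ has coefficients in $\cB$}. In particular, for $r$ in the $\cD$-module $Z=\{r\in\cA:\nu(r)\le1\}$, the difference $\ell(r)=\sigma(r)-r$ is a linear form in the $\theta s$ over $\cB$.

\begin{lemma}\label{slice}
Let $z=(z_i)$ be a family in $Z$ such that the $\ell(z_i)$ form a basis of the $\cL$-span of $\ell(Z)$. Then the $z_i$ are algebraically independent over $\cL$, and $\cL\cA=\cL[z]$.
\end{lemma}

\begin{proof}
Extend $\sigma$ linearly over $\cL$. If $G\ne0$ is a polynomial over $\cL$ with top form $G_d$, the top part of $\sigma(G(z))$ is $G_d(\ell(z))\ne0$. This proves the independence.

Now let $r\in\cA$ have $\nu(r)=d\ge1$, and let $P_d$ be the top part of $\sigma(r)$. By (\ref{partial}), the partial derivatives of $P_d$ of order $d-1$ belong to $\ell(Z)$. In characteristic $0$, a form of degree $d$ is a polynomial in its partial derivatives of order $d-1$. Hence $P_d=G(\ell(z))$ for a form $G$ of degree $d$ over $\cL$. If $q\in\cB\setminus\{0\}$ clears the denominators of $G$, then $qr-qG(z)$ is an element of $\cA$ with $\nu<d$. Induction on $d$ gives $r\in\cL[z]$.
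\end{proof}

\begin{lemma}\label{invariants}
The following statements hold.
\begin{enumerate}
\item[(a)] The ring $\cB$ has differential transcendence degree one over $\cF$.
\item[(b)] If $W$ is a line of $N$ and $\cB\cap\cF[W]\ne\cF$, then $\cB=\cF[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in\cA\setminus\cB$. A relation $G(r)=0$ with $0\ne G\in\cB\{T\}$ would give $G(\sigma(r))=0$, contradicting Lemma \ref{onevariable}(a) for $C=\cA$. So $r$ is differentially transcendental over $\cL$, and $\cB$ has differential transcendence degree at most one.

If that degree were zero, Lemma \ref{onevariable}(a) would give $\cB=\cF$. Then $\cA=\cF[z]$ and $\ell(z_i)\in\cD s$. Any two of the $z_i$ would satisfy $\Lambda z_i-\Lambda'z_j\in\ker\ell=\cF$ with $\Lambda,\Lambda'\ne0$. This is impossible, since $\cA$ has differential transcendence degree two. Thus (a) holds.

We have also shown that, for any $h\in\cB\setminus\cF$, the ring $\cB$ consists exactly of the elements of $\cA$ differentially algebraic over $\cF\langle h\rangle$. So two rings of invariants which share an element outside $\cF$ are equal, and for (b) it suffices to see that $\cF[W]$ is a ring of invariants. Choose a $\cD$-linear map $\kappa:N\to\cD s$ with kernel $W$, and consider the action $v\mapsto v+\kappa(v)$. Extend an $\cF$-basis of $W$ to one of $N$. The additional basis vectors are translated by linearly independent linear forms in the $\theta s$, so no invariant involves them.
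\end{proof}

\section{Homogeneous actions}\label{sec:homogeneous}

Fix a rational number $a\ge1$. In this section $\cR$ is graded by $\deg\theta x=1$ and $\deg\theta y=a$. The derivations preserve each homogeneous component.

\subsection{A L\"uroth property for the degrees}

If a graded subalgebra has the form $\cF\{w\}$ with $w$ homogeneous, all its degrees are multiples of $\deg w$. We now obtain this conclusion without knowing that a generator exists.

\begin{proposition}\label{luroth}
Let $\cB\subset\cR$ be a graded, factorially closed differential subalgebra of differential transcendence degree one. Let $n$ be the least positive degree of a homogeneous element of $\cB$. Then the degree of every nonzero homogeneous element of $\cB$ belongs to $n\Z$.
\end{proposition}

\begin{proof}
Let $w\in\cB$ be homogeneous of degree $n$, and let $h\in\cB$ be homogeneous of positive degree. Choose a nonzero $G\in\cF\{T_1,T_2\}$ of least total degree with $G(w,h)=0$. By minimality, no nonzero first partial derivative of $G$ vanishes at $(w,h)$.

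Apply (\ref{chain}) to this relation. The left-hand side is zero, and by the choice of $v$ at least one term on the right is nonzero. So there are exactly two nonzero terms:
\[b_1S_w+b_2S_h=0,\qquad b_1,b_2\in\cB\setminus\{0\}.\]
Moreover, $\ld(w)$ and $\ld(h)$ have the common derivative $v$, and therefore have the same degree.

Every irreducible factor of $S_w$ is homogeneous of positive degree less than $n$, so it does not lie in $\cB$. Every irreducible factor of $b_2$ does lie in $\cB$. Thus $b_2$ is coprime to $S_w$ and divides $b_1$. The quotient $b=-b_1/b_2$ belongs to $\cB$, as $\cB$ is factorially closed, and
\[S_h=b\,S_w .\]
Hence $b$ is homogeneous of degree $\deg h-n$. The result follows by induction on $\deg h$.
\end{proof}

\subsection{The invariants of a homogeneous action}

Let $W\subset\cD x$ and $U\subset\cD y$ be nonzero submodules, and let $\cA=\cF[W\oplus U]$. An action on $\cA$ is \emph{homogeneous} if it preserves degrees once all the $\theta s$ are given a suitable common degree $e\in\mathbb Q$, of any sign. In that case $\cB$ and $Z$ are graded. We write $\cF[W]_a$ for the component of degree $a$ of $\cF[W]$, which is zero if $a\notin\Z$.

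\begin{proposition}\label{homogeneous}
The ring of invariants $\cB$ of a homogeneous action on $\cA$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\cB=\cF[W']$ for a line $W'$ of $W\oplus U$, and $W'=W$ if $a>1$.
\item[(b)] $a>1$, and $\cB=\cF[\,u+Q(u):u\in U\,]$ for a $\cD$-linear map $Q:U\to\cF[W]_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{invariants}(a), Proposition \ref{luroth} applies to $\cB$. Let $w\in\cB$ be homogeneous of least positive degree $n$. If $n=1$, then $w$ is a linear form, which lies in $W$ when $a>1$, and Lemma \ref{invariants}(b) gives (a). Suppose from now on that $n>1$.

\smallskip
\emph{Step 1: a differential retraction onto $\cL$.} Let $r\in\cA$ be nonzero and homogeneous. The top coefficients of $\sigma(r)$ are invariants of degree $\deg r-\nu(r)e$. By Proposition \ref{luroth},
\begin{equation}\label{congruence}
\deg r\in\nu(r)\,e+n\Z .
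\end{equation}
The elements of $W$ have degree $1\notin n\Z$, so $e\notin n\Z$.

Since $Z$ is graded, we can choose the family $z$ of Lemma \ref{slice} to be homogeneous. Let $\rho:\cL\cA=\cL[z]\to\cL$ be the $\cL$-algebra homomorphism sending every $z_i$ to $0$. For a homogeneous $r\in\cA$, write $qr=G(z)$, where $q\ne0$ and the coefficients of $G$ lie in $\cB$. Passing to a homogeneous component of this identity, we may assume that $q$ is homogeneous and that each term of $G(z)$ has degree $\deg q+\deg r$. As $\rho(r)=G(0)/q$, we obtain:
\begin{quote}
$(*)$ If $\rho(r)\ne0$, then $\rho(r)$ is a quotient of homogeneous invariants whose degrees differ by $\deg r$. In particular, $\deg r\in n\Z$.
\end{quote}
By (\ref{congruence}), the degree of $z_i$, and so that of $\delta_jz_i$, lies in $e+n\Z$. Therefore $\rho(\delta_jz_i)=0$. This shows that $\ker\rho$ is a differential ideal. Since $\cL\cA=\cL\oplus\ker\rho$, the map $\rho$ commutes with the derivations.

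\smallskip
\emph{Step 2: $n=a$.} By $(*)$ we have $\rho(W)=0$. Let $w_0\in\cF[U]$ be obtained from $w$ by setting $W$ to zero. Then $\rho(w_0)=\rho(w)=w\ne0$. In particular $w_0\ne0$, so $n$ is an integer multiple of $a$. Also $\rho(U)\ne0$, so $a$ is an integer multiple of $n$ by $(*)$. Hence $a=n>1$ and $w_0\in U$.

\smallskip
\emph{Step 3: the values of $\rho$ on $U$.} Let $0\ne u\in U$, and choose nonzero $\Lambda,\Lambda'\in\cD$ with $\Lambda u=\Lambda'w_0$. Then $\Lambda\rho(u)=\Lambda'w$ is a nonzero element of $\cR$. Thus $\rho$ is injective on $U$, and $\rho(u)\in\cR$ by Lemma \ref{poles}. Since $\cB$ is factorially closed, $\rho(u)\in\cL\cap\cR=\cB$. By $(*)$, it is homogeneous of degree $a$, so
\[\rho(u)=u_1+Q(u),\qquad u_1\in U,\quad Q(u)\in\cF[W]_a .\]
Applying $\rho$ once more gives $\rho(u)=\rho(u_1)$, whence $u_1=u$. The map $Q(u)=\rho(u)-u$ is $\cD$-linear. Finally,
\[\cB=\rho(\cB)\subset\rho(\cA)=\cF[\rho(U)]\subset\cB ,\]
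which is (b).
\end{proof}

\section{Reduction by shears and degree formula}\label{sec:reduction}

From now on, $\deg$ is the total degree.

\subsection{Passing to leading forms}

Let $W$ be a line of $M$ and $a\ge1$ a rational number. Extend an $\cF$-basis of $W$ to a basis of $M$. Give weight $1$ to the vectors in $W$ and weight $a$ to the others, and let $\deg_a$ be the resulting weighted degree on $\cR$. The derivations do not increase $\deg_a$, so the associated graded ring $\mathrm{gr}_a\cR$ is a differential algebra.

For $a=1$ this algebra is $\cR$ itself. For $a>1$ it is the symmetric algebra over $\cF$ of the $\cD$-module $W\oplus U$, where $U=M/W$ has degree $a$. Identifying $W$ and $U$ with submodules of $\cD x$ and $\cD y$ (Section \ref{sec:notation}), we see that in both cases $\mathrm{gr}_a\cR$ is an algebra of the kind considered in Proposition \ref{homogeneous}.

\begin{lemma}\label{graded}
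For every action $\sigma$ on $\cR$ there is a homogeneous action on $\mathrm{gr}_a\cR$ which fixes the leading forms of all invariants of $\sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of $x$, $y$ and finitely many nonzero $\cD$-generators of $W$. For $v\in\Gamma$ write $\sigma(v)=v+\sum_\mu v_\mu\,\mu$, where $\mu$ runs over the nonconstant monomials in the $\theta s$. Some $v_\mu$ is nonzero, so we can define
\[e=\min\Big\{\frac{\deg_av-\deg_av_\mu}{\deg\mu}\ :\ v\in\Gamma,\ v_\mu\ne0\Big\}.\]
Give weight $e$ to all $\theta s$ and $\theta t$. The inequality $\deg_a\sigma(r)\le\deg_ar$ holds on $\Gamma$. It then holds on $W$ and on $M$, by $\cD$-linearity, and hence on $\cR$. So $\sigma$ induces a graded differential homomorphism $\mathrm{gr}_a\cR\to(\mathrm{gr}_a\cR)\{s\}$. This map inherits the two identities defining an action, and it fixes the leading forms of invariants. It differs from the inclusion because the minimum is attained.
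\end{proof}

\subsection{Reduction of invariants and automorphisms}

\begin{proposition}\label{rentschler}
Let $\cB$ be the ring of invariants of an action on $\cR$. There are a product of shears $\psi$ and a line $W$ such that $\psi(\cB)=\cF[W]$.
\end{proposition}

\begin{proof}
We use induction on the least degree $d$ of an element $f\in\cB\setminus\cF$. By Lemma \ref{graded} and Proposition \ref{homogeneous} with $a=1$, the component of degree $d$ of $f$ lies in $\cF[W]$ for some line $W$. If $f\in\cF[W]$, which is always the case for $d=1$, then $\cB=\cF[W]$ by Lemma \ref{invariants}(b).

Otherwise, extend a basis of $W$ to a basis of $M$. Say that a monomial has \emph{type} $(i,j)$ if it has degree $i$ in the vectors of $W$ and degree $j$ in the others. Some types with $j>0$ occur in $f$, and all of these satisfy $i+j<d$. Hence
\[a=\min\{(d-i)/j\ :\ (i,j)\hbox{ occurs in }f,\ j>0\}\]
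is greater than $1$. We have $\deg_af=d$, and the leading form $\bar f\in\mathrm{gr}_a\cR$ does not lie in $\cF[W]$. By Lemma \ref{graded} and Proposition \ref{homogeneous},
\[\bar f\in\cF[\,u+Q(u):u\in U\,]\]
for a $\cD$-linear map $Q:U=M/W\to\cF[W]_a$.

Let $\tau$ be the shear $v\mapsto v-Q(v+W)$. It preserves $\deg_a$, and the map it induces on $\mathrm{gr}_a\cR$ sends $u+Q(u)$ to $u$. So the leading form of $\tau(f)$ lies in $\cF[U]$. Every type $(i,j)$ occurring in $\tau(f)$ therefore satisfies either $i+aj<d$ or $(i,j)=(0,d/a)$. In both cases $i+j<d$, that is, $\deg\tau(f)<d$. Since $\tau(\cB)$ is the ring of invariants of the conjugate action, the induction hypothesis applies to it.
\end{proof}

Let $\mathfrak m$ be the maximal ideal of $\cR$ generated by $M$. An automorphism is \emph{tangent to the identity} if it is congruent to $(x,y)$ modulo $\mathfrak m^2$. These automorphisms form a group which contains all shears.

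\begin{proposition}\label{existence}
Every automorphism $\varphi$ of $\cR$ can be written as $\tau_1\cdots\tau_k\,\alpha$, where the $\tau_i$ are shears and $\alpha$ is affine.
\end{proposition}

\begin{proof}
Composing $\varphi$ on the right with a translation removes the constant terms of $\varphi(x)$ and $\varphi(y)$. Then $\varphi(\mathfrak m)=\mathfrak m$, so $\varphi$ induces an automorphism of the $\cD$-module $\mathfrak m/\mathfrak m^2=M$. Composing on the right with its inverse, we may assume that $\varphi$ is tangent to the identity.

The ring $\cF\{x\}$ is the ring of invariants of the action $x\mapsto x$, $y\mapsto y+s$. So $\varphi(\cF\{x\})$ is also a ring of invariants. By Proposition \ref{rentschler}, there is a product of shears $\psi$ such that $\psi\varphi=(f,g)$ satisfies $\cF\{f\}=\cF[W]$ for a line $W$.

The linear part of $f$ is $x$, so $x\in W$ and $W=\cD x$. Thus $\cF\{f\}=\cF\{x\}$, and Lemma \ref{onevariable}(b) gives $f=x$. The same lemma, with $C=\cF\{x\}$, gives $g=\lambda y+\mu$ with $\lambda\in\cF\setminus\{0\}$ and $\mu\in\cF\{x\}$. As $\psi\varphi$ is tangent to the identity, $\lambda=1$ and $\mu\in\mathfrak m^2$. Hence $\psi\varphi$ is a shear along $\cD x$.
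\end{proof}

\subsection{Degree formula}\label{sec:degree}

Call a factorization \emph{reduced} if it satisfies the conditions of Theorem \ref{main}(ii). Any factorization becomes reduced after merging adjacent shears along the same line and deleting identity factors.

\begin{proposition}\label{degree}
If $\varphi=\tau_1\cdots\tau_k\,\alpha$ is reduced, then $\deg\varphi=\deg\varphi^{-1}=\prod_i\deg\tau_i$. The reduced factorization of $\varphi$ is unique.
\end{proposition}

\begin{proof}
Let $\tau$ be a shear of degree $d\ge2$ along $W$, and let $Q_d(v)$ be the component of degree $d$ of $\tau(v)$, for $v\in M$. The map $Q_d$ is $\cD$-linear, vanishes on $W$, and has a nonzero torsion-free image. So its kernel is exactly $W$. Extend it to an algebra homomorphism $Q_d:\cR\to\cF[W]$.

We claim that $Q_d$ is injective on $\cF[W']$ for each line $W'\ne W$. Take an $\cF$-basis of $W'$ whose elements have distinct leaders. Their images are nonzero forms of degree $d$. For two different basis vectors $v,v'$, choose a relation $\Lambda v=\Lambda'v'$ with $\Lambda,\Lambda'\ne0$, and let $\theta,\theta'$ be the greatest elements of $\Theta$ occurring in $\Lambda,\Lambda'$. By Lemma \ref{onevariable}(a),
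\[\theta\,\ld(v)=\theta'\,\ld(v')\qquad\hbox{and}\qquad\theta\,\ld(Q_dv)=\theta'\,\ld(Q_dv').\]
The first equality forces $\theta\ne\theta'$, and then the second gives $\ld(Q_dv)\ne\ld(Q_dv')$. The images of the basis vectors are thus algebraically independent, which proves the claim.

Consequently, if $h$ has its top form $\bar h$ in $\cF[W']$, then $\tau(h)$ has degree $d\deg h$ and top form $Q_d(\bar h)\in\cF[W]$. Start with $h\in\{x,y\}$ outside $W_k$ and apply $\tau_k,\dots,\tau_1$ in turn. This gives $\deg(\tau_1\cdots\tau_k)\ge\prod_i\deg\tau_i$, and the opposite inequality is clear. Composing with an affine automorphism on either side does not change the degree, and $\deg\tau_i^{-1}=\deg\tau_i$. Both formulas follow.

For uniqueness, note that $\alpha$ is the truncation of $\varphi$ in degrees at most one. Furthermore, no nonempty reduced product of shears is the identity. So the group generated by the shears is the free product, over all lines $W$, of the groups of shears along $W$.
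\end{proof}

\subsection{The ordinary case}

\begin{proposition}\label{tame}
If $m=1$, every automorphism of $\cF\{x,y\}$ is tame.
\end{proposition}

\begin{proof}
The ring $\cD=\cF[\delta]$ has a division algorithm. Hence $\mathrm{GL}_2(\cD)$ is generated by elementary and diagonal matrices, and affine automorphisms are tame. Moreover, the left ideals of $\cD$ are principal, so for every line $W$ both $W$ and $M/W$ are free. Therefore $W=\beta(\cD x)$ for a linear automorphism $\beta$. If $\tau$ is a shear along $W$, then $\beta^{-1}\tau\beta$ has the form $(x,y+P(x))$. Proposition \ref{existence} now gives the result.
\end{proof}

This completes the proof of Theorem \ref{main}. We next record the analogue of Rentschler's theorem.

\begin{corollary}
If $m=1$, every action on $\cF\{x,y\}$ is conjugate, by a tame automorphism, to one of the form
\[x\mapsto x,\qquad y\mapsto y+\sum_iP_i\,s^{(i)},\qquad P_i\in\cF\{x\}.\]
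\end{corollary}

\begin{proof}
By Proposition \ref{rentschler} and the preceding proof, we may assume that $x$ is invariant. The action extends to an automorphism of $\cR\{s\}$ over $C=\cF\{x,s\}$, with inverse induced by $\sigma_{-s}$. By Lemma \ref{onevariable}(b), $\sigma(y)=\lambda y+\mu$ with $\lambda\in\cF$ and $\mu\in C$. The two identities defining an action show that $\lambda=1$ and that $\mu$ is additive in $s$. In characteristic $0$ this means that $\mu$ is a linear form in the $s^{(i)}$.
\end{proof}

Finally, let $K$ be a field of characteristic $0$ with the zero derivation. In $K\{x,y\}$, give $x^{(i)}$ and $y^{(i)}$ the \emph{weight} $i-1$. Dzhumadil'daev and L\"ofwall \cite{DL} proved that the free Novikov algebra (without unit) on a set of indeterminates is the space of differential polynomials of weight $-1$ in them, with the product $f\circ g=f'g$. Its elementary automorphisms in rank two are the maps (\ref{elementary}) with $P$ of weight $-1$. In rank three there are wild automorphisms \cite{DU}.

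\begin{corollary}
Every automorphism of the free Novikov algebra of rank two over $K$ is tame.
\end{corollary}

\begin{proof}
Such an automorphism extends to a weight-preserving automorphism $\varphi$ of $K\{x,y\}$. Let $\gamma$ be the $K$-algebra map which multiplies the elements of weight $j$ by $2^j$. Since $\gamma\delta=2\delta\gamma$, conjugation by $\gamma$ preserves affine automorphisms and sends shears along $W$ to shears along $\gamma(W)$. It fixes $\varphi$. By uniqueness, it fixes each factor of the reduced factorization $\varphi=\tau_1\cdots\tau_k\alpha$, and $\gamma(W_i)=W_i$.

Thus all the factors preserve weights, and in particular $\alpha\in\mathrm{GL}_2(K)$. Each $W_i$ contains an eigenvector $\lambda x^{(j)}+\mu y^{(j)}$ of $\gamma$. Being a line, it then contains $\lambda x+\mu y$. So $\tau_i$ is conjugate under $\mathrm{GL}_2(K)$ to a map $(x,y+P(x))$ with $P$ of weight $-1$.
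\end{proof}

\section{Examples}\label{sec:examples}

\noindent\textbf{Example 1.} Let $m=1$ and $w=x'+y$. Consider the automorphism
\[\varphi=(f,g)=\big(x+w^2,\ \ y-2ww'+(x+w^2)(x+w^2)''\big).\]
We run the proof of Proposition \ref{rentschler} on $g$:
\begin{itemize}
\item The degree is $d=4$ and the top form is $w^2(w^2)''$, so $W=\cD w$.
\item In the basis formed by the derivatives of $w$ and $x$, the types with $j>0$ are $(0,1)$, $(0,2)$ and $(2,1)$. Hence $a=2$.
\item The leading form for $\deg_2$ is $(x+w^2)(x+w^2)''$, so $Q(x+W)=w^2$.
\end{itemize}
The resulting shear is the inverse of $\tau_1=(x+w^2,\,y-2ww')$, and it sends $g$ to $y+xx''$. A second step, with $W=\cD x$, leads to $y$. The reduced factorization is $\varphi=\tau_1\tau_2$ with $\tau_2=(x,\,y+xx'')$, and $\deg\varphi=2\cdot2$. To write $\varphi$ in elementary automorphisms, note that $\tau_1=\beta\,(x+y^2,y)\,\beta^{-1}$ with $\beta=(x,\,x'+y)$.

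\bigskip

With several derivations a line need not be a direct summand of $M$. The next example shows that the shears along such lines cannot be omitted from Theorem \ref{main}.

\bigskip

\noindent\textbf{Example 2.} Let $m\ge2$, and let $W$ be the kernel of the $\cD$-linear map $M\to\cD$ given by $x\mapsto\delta_2$, $y\mapsto\delta_1$. It is a line containing $w=\delta_1x-\delta_2y$. The quotient $M/W\simeq\cD\delta_1+\cD\delta_2$ is a proper left ideal. It is not principal, since a generator would have order one and be proportional to both $\delta_1$ and $\delta_2$. Consider the following shear along $W$, a nonlinear version of the Anick-type automorphism of \cite{DNU}:
\[\tau=\big(x+\delta_2(w^2),\ y+\delta_1(w^2)\big).\]

Let $H$ be the group generated by all affine and all elementary automorphisms. Let $\alpha$ be affine with linear part $\beta$, and let $\tau_Q$ be a shear along a line $V$. Then $\alpha\tau_Q\alpha^{-1}$ is the map $v\mapsto v+\alpha(Q(\beta^{-1}v))$, which is the product of a shear along $\beta(V)$ and an affine automorphism. By moving all affine factors to the right, we see that the reduced factorization of an element of $H$ involves only lines of the form $\beta(\cD x)$. These lines have free quotients, so $W$ is not one of them. By Proposition \ref{degree}, $\tau\notin H$.

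\end{document}
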